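\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\sires}{\operatorname*{Res}_{\mathbf{z}=\infty}}
\newcommand{\CX}{\overline{CX}^{[k+1]}}

\title[The residue formula for curvilinear Hilbert schemes]{A short proof of the residue formula for curvilinear Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

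\begin{document}

\begin{abstract}
We give a short proof of B\'erczi's iterated residue formula for tautological integrals over curvilinear Hilbert schemes, in every dimension and for any number of points. The multiplication of the universal algebra is a section of a vector bundle, and its zero scheme is an ordinary flag bundle. This gives one linear equation for the generating series of the integrals, and a dimension count allows us to solve it by division. Neither equivariant localisation nor the non-associative Hilbert scheme is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth complex projective variety $X$ of dimension $n\ge1$, an integer $k\ge1$, and an algebraic vector bundle $F$ on $X$ with Chern roots $\theta_1,\ldots,\theta_r$. The spaces $H^0(\xi,F|_\xi)$ form the tautological bundle $F^{[k+1]}$ on the Hilbert scheme $X^{[k+1]}$ of subschemes $\xi\subset X$ of length $k+1$. The curvilinear Hilbert scheme $\CX$ is the closure of
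\[
CX^{[k+1]}=\{\xi\in X^{[k+1]}:\calo_\xi\simeq\CC[t]/(t^{k+1})\}.
\]
By a theorem of Rennemo \cite{rennemo}, the Chern numbers of $F^{[k+1]}$ on $\CX$ are universal polynomials in the Chern numbers of $X$ and $F$. B\'erczi identified these polynomials, and the purpose of this paper is to give a simple proof of his result.

\begin{theorem}[B\'erczi \cite{berczi}]\label{main}
Let $M$ be a monomial of degree $\dim\CX=n+(n-1)k$ in the classes $c_i=c_i(F^{[k+1]})$, where $c_i$ has degree $i$. Then
\[
\int_{\CX}M=\int_X\sires
\frac{\prod_{i<j}(z_i-z_j)\,Q_k(\bz)\,M(\bz,\theta)\,d\bz}
{\prod_{i\le j,\ i+j\le l\le k}(z_i+z_j-z_l)\,(z_1\cdots z_k)^n}
\prod_{i=1}^k s_X\Bigl(\frac1{z_i}\Bigr).
\]
\end{theorem}

Notation and conventions in the formula:
\begin{itemize}
\item To take the residue, expand in the domain $z_1\ll\dots\ll z_k$ and read off the coefficient of $(z_1\cdots z_k)^{-1}$.
\item $M(\bz,\theta)$ is obtained from $M$ by replacing $c_i$ with the $i$th elementary symmetric polynomial in the $r(k+1)$ quantities $\theta_j$ and $z_l+\theta_j$.
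\item $s_X(1/z)=\sum_{i=0}^n s_i(X)z^{-i}$, where $\sum_i s_i(X)=c(T_X)^{-1}$.
\item $Q_k$ is the polynomial of B\'erczi and Szenes \cite{bsz}, the equivariant Poincar\'e dual of a Borel orbit closure. Its definition is recalled in \S\ref{subsec:orbit}.
\item The 2015 arXiv version of \cite{berczi} prints an extra factor $(-1)^{nk}$. When the residue is read as a coefficient, as prescribed in the statement there, this factor has to be deleted. Example \ref{ex:sign} shows this already for $n=k=1$.
\end{itemize}

Two routes to Theorem \ref{main} are known to us. The original one \cite{berczi} adapts the computation of Thom polynomials of Morin singularities in \cite{bsz}. It applies torus localisation twice, turns the fixed point sum into a sum of iterated residues, and proves by degree estimates that all but one of these vanish. The same plan is followed for virtual integrals in \cite{bm}. The second and shorter route is due to Kazarian \cite{kazarian}. He constructs a smooth projective moduli space of non-associative algebras as a tower of Grassmann bundles, finds the class of a partial resolution of the required locus inside it, and computes the Gysin map of the tower. This method applies to arbitrary local algebras, and it was carried over to tautological integrals in \cite[Theorem 1.1]{berczi2}.

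Our proof needs no fixed point analysis and no new moduli space, and the only push-forward we compute is that of an ordinary flag bundle. We work on the closure of the curvilinear locus in the nested Hilbert scheme and make three observations.
\begin{itemize}
\item Adding a coordinate to $X$ only shifts the exponents in the integrals. So all the integrals are coefficients of a single series $\Phi(\bz)$.
\item The multiplication of the universal algebra is a section of a bundle whose Euler class is, up to sign, $D=\prod(z_i+z_j-z_l)$. It vanishes on a flag bundle, and the normal cone there is the cone defining $Q_k$. This computes $D\Phi$.
\item For dimension reasons $\Phi$ lies in a ring of Laurent series in which $D$ is invertible. So we may divide by $D$.
\end{itemize}

Several ingredients are borrowed. The nested closure and the idea of increasing the dimension come from \cite{berczi}. Describing a subscheme by a multiplication table together with generators, as in Lemma \ref{lem:model}, is standard; see \cite{poonen} and, for filtered algebras, \cite{kazarian}. The reading of the Borel orbit as a set of multiplications, and of $D$ as an Euler class, is taken from \cite{kazarian}. The series $\Phi$ is analogous to the Thom series of Feh\'er and Rim\'anyi \cite{fr}. What appears to be new is the derivation of the formula from the zero scheme of the multiplication, followed by division. The proof quotes only the three general facts of intersection theory stated in \S\ref{subsec:facts}.

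\section{Equivariant duals and push-forwards}\label{sec:prelim}

We use singular homology and cohomology over $\QQ$, identify cycles with their classes, and put $H=H^{\mathrm{even}}(X;\QQ)$. If $\pi:Z\to X$ is a morphism of projective varieties and $\alpha$ is an even class on $Z$, then $\int_{Z/X}\alpha\in H$ denotes the Poincar\'e dual of $\pi_*(\alpha\cap[Z])$. This operation is $H$-linear, and $\int_X\int_{Z/X}=\int_Z$. We write $\CT$ for the constant term in $\bz=(z_1,\ldots,z_k)$, and set
\[
\Delta=\prod_{i<j}(z_i-z_j),\qquad
D=\prod_{\substack{i\le j\\ i+j\le l\le k}}(z_i+z_j-z_l),\qquad
S=\prod_{i=1}^k s_X(1/z_i).
\]

\subsection{The Borel orbit}\label{subsec:orbit}
Let $A$ be a vector space with basis $e_1,\ldots,e_k$, filtered by the subspaces $A_l=\mathrm{Span}(e_l,\ldots,e_k)$. For $l>k$ put $e_l=0$ and $A_l=0$. Let $B\subset\mathrm{GL}(A)$ be the stabiliser of this flag. It acts on the vector space of filtered commutative products
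\[
W=\{\mu\in\Hom(\Sym^2A,A):\mu(A_i,A_j)\subset A_{i+j}\text{ for all }i,j\}.
\]
The product $\epsilon(e_i,e_j)=e_{i+j}$ makes $A$ the maximal ideal of $\CC[t]/(t^{k+1})$, with $l$th power $A_l$. Give $e_l$ the weight $-z_l$ for the diagonal torus of $B$. Then the weights of $W$ are the factors of $D$, and by definition
\[
Q_k=\mathrm{eP}[\Sigma,W],\qquad\text{where }\Sigma=\overline{B\epsilon}.
\]
Transposition, with $\CC^k=A^*$, turns this into the description inside $\Hom(\CC^k,\Sym^2\CC^k)$ used in \cite{berczi,bsz}.

Every $\mu\in\Sigma$ is associative, since this is a closed condition. The variety $\Sigma$ is a cone, since $B$ contains the scalars. An automorphism of $(A,\epsilon)$ lies in $B$ and is given by an arbitrary choice of the image of $e_1$ in $A\setminus A_2$. Hence
\begin{equation}\label{eq:deg}
\deg D-\deg Q_k=\dim\Sigma=\dim B-k=\tbinom k2 .
\end{equation}

\subsection{Three standard facts}\label{subsec:facts}
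\emph{Equivariant duals} (\cite{eg}, \cite[\S2.3]{fr}). Let $P$ be a principal $B$-bundle over a smooth variety $Y$, and let $\zeta_l$ be the first Chern class of the line bundle $P\times_B(A_l/A_{l+1})$. The defining property of the equivariant dual is that
\begin{equation}\label{eq:dual}
[P\times_B\Sigma]=Q_k(-\zeta_1,\ldots,-\zeta_k)\quad\text{in }H^*(P\times_BW)=H^*(Y).
\end{equation}

\emph{Zero schemes} (\cite[\S6.1 and Proposition 14.1]{fulton}). Let $Y$ be the zero scheme of a section of a vector bundle $E$ on a variety $Z$. The section embeds the normal cone $C_YZ$ in $E|_Y$, and
\begin{equation}\label{eq:zero}
c_{\mathrm{top}}(E)\cap[Z]=0^![C_YZ]
\end{equation}
as classes on $Z$, where $0^!$ is intersection with the zero section of $E|_Y$. For a regular section the right hand side is $[Y]$.

\emph{Flag bundles} (see \cite{dp}). Let $N\ge n$ and $N>k$. Let $Y_N\to X$ be the bundle of flags $0=E_0\subset E_1\subset\dots\subset E_k$, with $\dim E_l=l$, in $T=T_X\oplus\calo^{N-n}$, and put $\zeta_l=-c_1(E_l/E_{l-1})$. Then for $f\in H[\bz]$
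\begin{equation}\label{eq:flag}
\int_{Y_N/X}f(\zeta)=(-1)^{\binom k2}\CT\frac{f\,\Delta\,S}{(z_1\cdots z_k)^{N-1}} .
\end{equation}
Indeed, $E_l/E_{l-1}$ is a line in the bundle $T/E_{l-1}$, which has rank $N-l+1$ and total Segre class $c(T_X)^{-1}\prod_{i<l}(1-\zeta_i)$. By the definition of Segre classes, integration over the choice of this line sends a polynomial $g(\zeta_l)$ to the coefficient of $z_l^{N-1}$ in $g(z_l)s_X(1/z_l)\prod_{i<l}(z_l-\zeta_i)$. Doing this for $l=k,\ldots,1$ gives \eqref{eq:flag}.

\section{Nested curvilinear Hilbert schemes}\label{sec:nested}

\subsection{Flags of ideals}
For $N\ge n$ let $J=J_N$ be the jet bundle on $X$ with fibres $J_p=\frakm/\frakm^{k+1}$, where $\frakm$ is the maximal ideal of the point $(p,0)\in X\times\CC^{N-n}$. It is a bundle of commutative algebras without unit, and $J/J^2=T_X^*\oplus\calo^{N-n}$.

Consider the bundle over $X$ of flags of linear subspaces
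\[
J_p=I_1\supset I_2\supset\dots\supset I_{k+1},\qquad\dim I_l/I_{l+1}=1.
\]
Call a flag \emph{curvilinear} if $I_l=I+J_p^{\,l}$ for an ideal $I$ with $J_p/I\simeq(A,\epsilon)$. Let $Z_N=Z_N^k$ be the closure of the set of curvilinear flags, with its reduced structure. On $Z_N$ we regard the $I_l$ as vector bundles, and put
\[
\cala=I_1/I_{k+1},\qquad L_l=I_l/I_{l+1},\qquad\zeta_l=c_1(L_l).
\]
The closed conditions
\begin{equation}\label{eq:mult}
I_iI_j\subset I_{\min(i+j,\,k+1)}\qquad(1\le i,j\le k+1)
\end{equation}
hold for curvilinear flags, and therefore on all of $Z_N$. In particular each $I_l$ is an ideal containing $J_p^{\,l}$, and $\cala$ is a bundle of filtered algebras.

A \emph{framed flag} is a linear surjection $\phi:J_p\to A$; its underlying flag is $I_l=\phi^{-1}(A_l)$. The framed flags over $Z_N$ form a Zariski locally trivial principal $B$-bundle $P_N\to Z_N$, and $\cala=P_N\times_BA$. By \eqref{eq:mult} the multiplication of $\cala$ is a section $\mu_\cala$ of the vector bundle $\calw=P_N\times_BW$.

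\subsection{The local model}
Let $U\subset X$ be a Zariski open set with \'etale coordinates $x_1,\ldots,x_n$; such sets cover $X$. Let $x_{n+1},\ldots,x_N$ be the coordinates of $\CC^{N-n}$. The elements $y_i=x_i-x_i(p,0)$ trivialise $J|_U$ as a bundle of algebras, with fibre $(y_1,\ldots,y_N)/(y_1,\ldots,y_N)^{k+1}$.

\begin{lemma}\label{lem:model}
$P_N|_U$ is isomorphic to the open subset
\[
G=\{(p,a_1,\ldots,a_N,\mu):a_1,\ldots,a_N\text{ generate the algebra }(A,\mu)\}
\]
of $U\times A^N\times\Sigma$. Here $a_i=\phi(y_i)$, and $\mu$ is the product induced on $A$ by $\phi$. Consequently $Z_N$ is irreducible of dimension $n+k(N-1)$.
\end{lemma}

\begin{proof}
For a framed curvilinear flag, $(A,\mu)$ is isomorphic to $(A,\epsilon)$. In both algebras $A_l$ is the $l$th power of $A$, so the isomorphism lies in $B$ and $\mu\in B\epsilon$. These framed flags are dense in $P_N$, so the stated formulas define a morphism $P_N|_U\to G$.

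Conversely, if $\mu\in\Sigma$ then $(A,\mu)$ is commutative and associative, and all products of $k+1$ elements vanish. So a point of $G$ determines a unique homomorphism $\phi:J_p\to(A,\mu)$ with $\phi(y_i)=a_i$, and $\phi$ is surjective. This is a morphism from $G$ to the space of framed flags. On the dense subset where $\mu\in B\epsilon$ the flag is curvilinear, so the morphism lands in $P_N|_U$. The two morphisms are inverse to each other.

Finally, $G$ is non-empty and irreducible, and by \eqref{eq:deg} we have $\dim Z_N=n+kN+\dim\Sigma-\dim B=n+k(N-1)$.
\end{proof}

\subsection{Tautological bundles}
Take $N=n$. The ideals $I_{k+1}$ define a flat family of subschemes of $X$ with structure sheaf $\calo\oplus\cala$, and hence a surjective morphism $\rho:Z_n\to\CX$. Over a point of $CX^{[k+1]}$ the inclusions $I_l\supset I_{k+1}+J_p^{\,l}$ are equalities, because the dimensions agree. So $\rho$ is generically one-to-one, and $\rho_*[Z_n]=[\CX]$.

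The maximal ideal annihilates $I_l/I_{l+1}$ by \eqref{eq:mult}. The $I_l$ therefore induce a filtration of $\rho^*F^{[k+1]}$ with quotients $F,F\otimes L_1,\ldots,F\otimes L_k$. Its Chern roots are thus $\theta_j$ and $\zeta_l+\theta_j$, and
\begin{equation}\label{eq:reduce}
\int_{\CX}M=\int_X\int_{Z_n/X}M(\zeta,\theta).
\end{equation}

\section{Two Euler classes and a vanishing property}\label{sec:three}

In this section $f\in H[\bz]$ is an arbitrary polynomial and $N\ge n$.

\begin{proposition}[Increasing the dimension]\label{prop:stable}
We have
\[
\int_{Z_N/X}f(\zeta)=\int_{Z_{N+1}/X}\zeta_1\cdots\zeta_k\,f(\zeta).
\]
\end{proposition}

\begin{proof}
Taking preimages of flags under $J_{N+1}\to J_{N+1}/(x_{N+1})=J_N$ embeds $Z_N$ in $Z_{N+1}$ over $X$, and this preserves the $L_l$. The coordinate $x_{N+1}$ defines a global section of $\cala$ on $Z_{N+1}$. In the model of Lemma \ref{lem:model} this section is the projection $a_{N+1}$ to the last factor $A$. So it is regular, with zero scheme $Z_N$. Now apply \eqref{eq:zero}, noting that $c_k(\cala)=\zeta_1\cdots\zeta_k$.
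\end{proof}

\begin{proposition}[The square-zero locus]\label{prop:euler}
If $N>k$ then
\[
\int_{Z_N/X}D(\zeta)f(\zeta)=\CT\frac{f\,\Delta\,Q_k\,S}{(z_1\cdots z_k)^{N-1}} .
\]
\end{proposition}

\begin{proof}
In the model of Lemma \ref{lem:model} the section $\mu_\cala$ of $\calw$ is the projection $G\to\Sigma\subset W$. Let $\Omega\subset A^N$ be the open set of tuples which span $A$. Such tuples generate $A$ for every product, and they are the only generating tuples for the zero product. So the zero scheme of the projection is $U\times\Omega\times\{0\}$, which is reduced and has the open neighbourhood $U\times\Omega\times\Sigma$ in $G$. The normal cone of a cone at its vertex is the cone itself. Hence the normal cone of this zero scheme is $U\times\Omega\times\Sigma\subset U\times\Omega\times W$.

The points of $U\times\Omega\times\{0\}$ are exactly the framed flags over $U$ with $I_{k+1}\supset J_p^2$. Taking $E_l=(J_p/I_{l+1})^*\subset(J_p/J_p^2)^*$ identifies the underlying flags with the points of $Y_N$, and the two definitions of $\zeta_l$ agree. Zero schemes and normal cones commute with pull-back along the smooth surjection $P_N\to Z_N$. Thus the zero scheme of $\mu_\cala$ is $Y_N$, and its normal cone is $P_N|_{Y_N}\times_B\Sigma\subset\calw|_{Y_N}$.

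Since $c_{\mathrm{top}}(\calw)=D(-\zeta)$, formulas \eqref{eq:zero} and \eqref{eq:dual} give
\[
D(-\zeta)\cap[Z_N]=Q_k(-\zeta)\cap[Y_N].
\]
By \eqref{eq:deg} this says $D(\zeta)\cap[Z_N]=(-1)^{\binom k2}Q_k(\zeta)\cap[Y_N]$. Multiply by $f(\zeta)$ and apply \eqref{eq:flag}.
\end{proof}

\begin{proposition}[Vanishing]\label{prop:vanish}
Let $1\le l\le k$. On $Z_N$, every monomial in $\zeta_1,\ldots,\zeta_l$ of degree greater than $n+l(N-1)$ is zero.
\end{proposition}

\begin{proof}
Since $I_{l+1}\supset J_p^{\,l+1}$, the truncation $I_1\supset\dots\supset I_{l+1}$ gives a flag in $J_p/J_p^{\,l+1}$. Truncations of curvilinear flags are curvilinear, so we obtain a morphism $Z_N^k\to Z_N^l$. The monomial is pulled back from $Z_N^l$, which has dimension $n+l(N-1)$ by Lemma \ref{lem:model}.
\end{proof}

\section{The generating series and the proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}
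Given a Laurent polynomial $g\in H[z_1^{\pm1},\ldots,z_k^{\pm1}]$, choose $N\ge n$ such that $f=(z_1\cdots z_k)^{N-1}g$ is a polynomial, and put
\[
\langle g\rangle=\int_{Z_N/X}f(\zeta)\in H.
\]
By Proposition \ref{prop:stable} this does not depend on $N$, and so it is $H$-linear in $g$. Define the formal series
\[
\Phi=\sum_{b\in\ZZ^k}\langle\bz^{-b}\rangle\,\bz^b,
\qquad\text{so that}\qquad\langle g\rangle=\CT(g\,\Phi).
\]
Proposition \ref{prop:euler}, applied with $N$ large, gives $\CT(gD\Phi)=\langle gD\rangle=\CT(g\Delta Q_kS)$ for every $g$. Therefore
\begin{equation}\label{eq:linear}
D\,\Phi=\Delta\,Q_k\,S.
\end{equation}

Put $u_l=z_l/z_{l+1}$ for $l<k$ and $u_k=z_k$, so that $\bz^b=\prod_l u_l^{b_1+\dots+b_l}$. By Proposition \ref{prop:vanish}, $\langle\bz^{-b}\rangle=0$ as soon as $b_1+\dots+b_l<-n$ for some $l$. Hence $\Phi$ belongs to the commutative ring
\[
R=H[[u_1,\ldots,u_k]][u_1^{-1},\ldots,u_k^{-1}].
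\]
Each factor $z_i+z_j-z_l=-z_l(1-z_i/z_l-z_j/z_l)$ of $D$ is a unit of $R$, because $i,j<l$. Its inverse is given by the geometric series, which is its expansion in the domain $z_1\ll\dots\ll z_k$. By \eqref{eq:linear}, $\Phi$ is therefore the expansion of $\Delta Q_kS/D$ in this domain.

For any $f\in H[\bz]$ we now take $g=f/(z_1\cdots z_k)^{n-1}$ and $N=n$, and obtain
\begin{equation}\label{eq:final}
\int_{Z_n/X}f(\zeta)=\CT\frac{f\,\Phi}{(z_1\cdots z_k)^{n-1}}
=\sires\frac{\Delta\,Q_k\,f\,S\,d\bz}{D\,(z_1\cdots z_k)^n}.
\end{equation}
With $f=M(\bz,\theta)$, this and \eqref{eq:reduce} prove the theorem. \qed

\subsection{Examples and a final remark}

\begin{example}\label{ex:sign}
Let $X$ be an elliptic curve, $F$ a line bundle of degree $d\ne0$, and $k=1$. Then $\overline{CX}^{[2]}\simeq X$, and on it $F^{[2]}$ is an extension of $F$ by $F\otimes T_X^*\simeq F$. So $c_1(F^{[2]})$ has degree $2d$. On the other side $s_X=1$, and the coefficient of $z^{-1}$ in $(2\theta+z)/z$ is $2\theta$, which also has degree $2d$. An extra factor $(-1)^{nk}$ would give $-2d$.
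\end{example}

\begin{example}
Let $n=k=2$ and $u=z_1/z_2$. Then $Q_2=1$ and $\Delta/D=(1-u)/(1-2u)=1+u+2u^2+\cdots$. Formula \eqref{eq:final} gives
\[
\int_{Z_2/X}(\zeta_1+\zeta_2)^2=\CT\bigl((u^{-1}+2+u)(1+u+2u^2+\cdots)\bigr)=3.
\]
This agrees with the classical description of the punctual Hilbert scheme of three points on a surface as the cone over a twisted cubic.
\end{example}

\begin{remark}
Equation \eqref{eq:linear} alone does not determine $\Phi$, since the expansions of $\Delta Q_kS/D$ in other domains satisfy it too. Proposition \ref{prop:vanish} selects the domain, and it takes the place of the residue vanishing theorem of \cite{berczi,bsz}. The one fixed point which survives in those papers is a flag with $I_{k+1}\supset J_p^2$, that is, a zero of $\mu_\cala$.
\end{remark}

\end{document}
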